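\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\al{\alpha}\def\de{\delta}\def\De{\Delta}\def\ep{\epsilon}
\def\la{\lambda}\def\La{\Lambda}\def\si{\sigma}\def\ff{\infty}
\def\FF{\mathcal F}\def\one{\mathbf 1}\def\bfe{\mathbf e}
\def\osc{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\Proof{\noindent{\bf Proof\ \ }}
\def\qed{\hfill$\square$\bigskip}

\begin{document}

\title{Law of the iterated logarithm and exact moduli of continuity for $\al$--permanental processes and the local times of non-symmetric Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be the continuous potential density of a transient Markov process that has a dual, and let $g$ and $f$ be finite excessive functions for the process and its dual. Let $X_\al$ be an $\al$--permanental process with kernel $u(x,y)+g(x)f(y)$, and let $\eta$ be a Gaussian process with covariance $(u(x,y)+u(y,x))/2$. We prove that for every $\al>0$, every point $d$ and every positive function $\phi$ that tends to $0$ at $d$,
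\[
\limsup_{x\to d}\frac{|X_\al(x)-X_\al(d)|}{\phi(x)}
=(2X_\al(d))^{1/2}\,\limsup_{x\to d}\frac{|\eta(x)-\eta(d)|}{\phi(x)}\qquad a.s.
\]
In particular, the laws of the iterated logarithm of Marcus and Rosen for $\al=k/2$ hold for all $\al>0$, with no smoothness conditions and with no symmetry of $u$.

The corresponding result is obtained for uniform moduli of continuity, and both results are obtained for local times, at all times simultaneously. It follows that $X_\al$ and the local times are continuous if and only if $\eta$ is.
\end{abstract}

\section{Introduction}

Let $\al>0$. A positive process $X_\al=\{X_\al(x),x\in T\}$ is $\al$--permanental with kernel $K$ if, for all finite $S\subset T$ and all $s_x\ge0$,
\be\label{LT}
E\exp\Big(-\sum_{x\in S}s_xX_\al(x)\Big)=\det(I+K_S\,\mathbf s)^{-\al}.
\ee
Here $K_S$ is the restriction of $K$ to $S\times S$ and $\mathbf s$ is the diagonal matrix with entries $s_x$. Such a process exists for every $\al>0$ when each $K_S$ is nonnegative and has an inverse whose off-diagonal entries are nonpositive; see \cite[Lemma 4.2]{EK}.

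If $K$ is the covariance of a Gaussian process $\eta$, then $X_{1/2}=\eta^2/2$. The increments of $X_{1/2}$ near $d$ are then approximately those of $\eta$ multiplied by $(2X_{1/2}(d))^{1/2}$. When $K$ is not symmetric, or $2\al$ is not an integer, there is no such representation. We show that the conclusion it suggests is nevertheless always correct.

Let $(T,\rho)$ be a locally compact separable metric space. Call a continuous function $u:T\times T\to[0,\ff)$ a \emph{Green kernel} if, for every finite $S\subset T$, the inverse $A=u_S^{-1}$ exists and
\be\label{green}
A(x,y)\le0\ \ (x\ne y),\qquad A\one\ge0,\qquad A^{t}\one\ge0 .
\ee
Call $g:T\to[0,\ff)$ \emph{excessive} if $Ag\ge0$ for all $S$, and $f:T\to[0,\ff)$ \emph{coexcessive} if $A^tf\ge0$ for all $S$.

The continuous potential density of a transient Borel right process that has a dual is a Green kernel, because $-A$ and $-A^t$ generate the traces on $S$ of the process and its dual. Finite excessive functions of these two processes are excessive and coexcessive in the sense above. This covers symmetric processes, for which see the proof of \cite[Theorem 1.1]{MRLIL}, and killed L\'evy processes, symmetric or not.

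Throughout the paper $u$ is a Green kernel, $g$ is excessive, $f$ is coexcessive, and
\be\label{K}
K(x,y)=u(x,y)+g(x)f(y).
\ee
We allow $g=f=0$. Since
\be\label{SM}
K_S^{-1}=A-\frac{(Ag)(A^tf)^t}{1+\ip{f}{Ag}},
\ee
there is an $\al$--permanental process $X_\al$ with kernel $K$ for every $\al>0$. The matrix $A+A^t$ is diagonally dominant, so $(u(x,y)+u(y,x))/2$ is the covariance of a mean zero Gaussian process $\eta$. Set
\[
\si^2(x,y)=E(\eta(x)-\eta(y))^2=u(x,x)+u(y,y)-u(x,y)-u(y,x).
\]
Limits and suprema of increments are taken along a fixed countable set $D\subset T$. This set is arbitrary, so one-sided limits and limits along sequences are included.

\begin{theorem}\label{local}
Let $d$ be a limit point of $D$, and let $\phi$ be a positive function on $D-\{d\}$ with $\lim_{x\to d}\phi(x)=0$. There is a constant $c\in[0,\ff]$ such that
\be\label{Gloc}
\limsup_{x\to d}\frac{|\eta(x)-\eta(d)|}{\phi(x)}=c\qquad a.s.,
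\ee
and, for every $\al>0$,
\be\label{Xloc}
\limsup_{x\to d}\frac{|X_\al(x)-X_\al(d)|}{\phi(x)}=c\,(2X_\al(d))^{1/2}\qquad a.s.
\ee
\end{theorem}

\begin{theorem}\label{unif}
Let $\al>0$.

{\rm I.} $X_\al$ has a continuous version if and only if $\eta$ has one.

{\rm II.} Suppose that $\eta$ and $X_\al$ are continuous. Let $\De$ be a compact set containing $D$, and let $\varphi(x,y)>0$, $x\ne y$, tend to $0$ uniformly as $\rho(x,y)\to0$. For each $z\in\De$,
\[
c(z)=\limsup_{x,y\to z}\frac{|\eta(x)-\eta(y)|}{\varphi(x,y)}
\]
is almost surely a constant in $[0,\ff]$, and
\be\label{Xunif}
\lim_{h\to0}\sup_{0<\rho(x,y)\le h}\frac{|X_\al(x)-X_\al(y)|}{\varphi(x,y)}=\sup_{z\in\De}c(z)(2X_\al(z))^{1/2}\qquad a.s.
\ee
\end{theorem}

\begin{remark}{\rm
The form (\ref{K}) is only a normalization. Let $K$ be any continuous strictly positive kernel for which every $K_S^{-1}$ exists and has nonpositive off-diagonal entries. Then $K(x,y)/(K(x,d)K(d,y))$ is a Green kernel. Both theorems therefore apply to $X_\al(x)/(K(x,d)K(d,x))$.}
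\end{remark}

On the line these theorems give explicit laws.

\begin{theorem}\label{LIL}
Let $T\subseteq R^1$ be open. Let $s$ be regularly varying at $0$ with positive index, and let $\tau>0$ be continuous. Assume that for each $z\in T$,
\be\label{RV}
\si^2(x,y)\sim\tau(z)\,s(|x-y|)\qquad\text{as }x,y\to z.
\ee
Then for every $\al>0$ the process $X_\al$ has a continuous version. For every $d\in T$,
\be\label{lil}
\limsup_{x\to0}\frac{|X_\al(d+x)-X_\al(d)|}{(2\tau(d)s(|x|)\log\log1/|x|)^{1/2}}=(2X_\al(d))^{1/2}\qquad a.s.,
\ee
and for every compact interval $\De\subset T$ of positive length,
\be\label{levy}
\lim_{h\to0}\sup_{\substack{x,y\in\De\\0<|x-y|\le h}}\frac{|X_\al(x)-X_\al(y)|}{(2s(|x-y|)\log1/|x-y|)^{1/2}}=\sup_{z\in\De}(2\tau(z)X_\al(z))^{1/2}\qquad a.s.
\ee
\end{theorem}

Marcus and Rosen \cite[Theorems 1.2--1.5]{MRLIL} prove (\ref{lil}) for $\al=k/2$, when $u$ is the potential density of a killed symmetric L\'evy process or diffusion. In addition to regular variation they require either that $f,g\in C^1$ and $s(x)\ge x(\log1/x)^p$ for some $p>1$, or that $f,g\in C^2$ and $f'(d)=g'(d)=0$. Further conditions are imposed on $\si^2$ when the process is killed at $0$. Section \ref{sec-ex} shows that all of their kernels satisfy (\ref{RV}), so none of these additional conditions is needed.

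For example, the kernel $x\wedge y+y^{1/2}$ on $(0,\ff)$ satisfies neither set of conditions at any point. By Theorem \ref{LIL}, (\ref{lil}) and (\ref{levy}) hold for it with $\tau=1$ and $s(x)=x$, for every $\al>0$.

\medskip
We turn to local times. Let $Y$ be a Borel right process whose state space contains $T$. Suppose that $Y$ has a local time $L^y_t$ at each $y\in T$, and that for some $\beta\ge0$,
\be\label{norm}
E^x\int_0^\ff e^{-\beta t}\,d_tL^y_t=K(x,y),\qquad x,y\in T .
\ee
With $g=f=0$ this includes all processes in duality with continuous $\beta$--potential densities. It also includes the partially and fully rebirthed processes of \cite[Sections 6 and 7]{MRLIL} that are built from symmetric processes.

\begin{theorem}\label{LTthm}
{\rm I.} Let $d,\phi,c$ be as in Theorem \ref{local}. For any starting point, almost surely,
\be\label{Lloc}
\limsup_{x\to d}\frac{|L^x_t-L^d_t|}{\phi(x)}=c\,(2L^d_t)^{1/2}\qquad\text{for all }t\ge0.
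\ee
(When $c=\ff$ this is asserted for all $t$ with $L^d_t>0$.)

{\rm II.} The local times have a jointly continuous version on $T\times[0,\ff)$, for every starting point, if and only if $\eta$ has a continuous version.

{\rm III.} In the setting of Theorem \ref{unif}, II, suppose that $\sup_zc(z)<\ff$. For any starting point, almost surely, (\ref{Xunif}) holds for all $t\ge0$ with $X_\al(x)$ replaced by $L^x_t$.
\end{theorem}

Upper bounds for the moduli of permanental processes are obtained in \cite{MRsuf,MRejp}, and exact moduli of chi--square processes in \cite{MRchi}. The preprint \cite{MROU} treats a perturbed Ornstein--Uhlenbeck kernel. It names as its eventual goal statements like (\ref{Xloc}) and (\ref{Xunif}) for symmetric $u$, $g=1$ and $\al=k/2$. The later papers \cite[Section 5]{MRLIL} and \cite{FMR,FR1} record that exact uniform moduli for non-symmetric permanental processes remained out of reach.

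For local times, continuity criteria and exact moduli are due to Barlow \cite{Barlow} for L\'evy processes, and to Marcus and Rosen \cite[Chapter 9]{book} for symmetric processes. Eisenbaum and Kaspi \cite{EK07} associate a Gaussian process with a non-symmetric Borel right process and prove that its continuity is sufficient for that of the local times. They point out that finding a necessary and sufficient condition is an open problem. Theorem \ref{LTthm}, II gives such a condition under (\ref{norm}). Fitzsimmons, Marcus and Rosen \cite{FMR} obtain exact moduli for rebirthed symmetric processes at almost every $t$. Fitzsimmons and Rosen treat hitting times and inverse local times in \cite{FR1}, and Feller Brownian motions in \cite{FR2}.

We do not consider points where $u(d,d)=0$, or the question of when a discontinuous process is bounded.

\medskip
Unlike \cite{MRLIL}, we do not symmetrize the kernel. In Section \ref{sec-comp} we compare maxima of Poisson sums and Gaussian vectors, with a constant close to $1$. Section \ref{sec-basic} shows that the Poisson sums which drive a Markov chain have jumps small enough for this comparison. In Section \ref{sec-fin} we apply it to occupation times, and show that a permanental vector is an occupation time plus a small remainder. The theorems are proved in Sections \ref{sec-pf}--\ref{sec-ex}. The letter $C$ denotes a constant that may change from line to line.

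\section{Comparing Poisson sums to Gaussian vectors}\label{sec-comp}

For a finite metric space $(W,\mathsf d)$ and $i=1,2$, set
\[
\gamma_i(W,\mathsf d)=\min\max_{w\in W}\sum_{j\ge0}2^{j/i}\operatorname{diam}A_j(w).
\]
The minimum is over increasing sequences of partitions $\mathcal A_j$ of $W$ with $\mathcal A_0=\{W\}$ and $|\mathcal A_j|\le2^{2^j}$, and $A_j(w)$ is the cell of $\mathcal A_j$ that contains $w$. Talagrand's majorizing measure theorem \cite[Theorem 2.10.1]{Tal} states that
\be\label{MM}
\gamma_2(W,\mathsf d)\le C\,E\max_{w\in W}G_w
\ee
when $\mathsf d$ is the $L^2$ metric of a mean zero Gaussian vector $G$.

In this section $\gamma=\gamma_2(W,\mathsf d)>0$. Call $h\in R^W$ \emph{small} if $|h_w-h_{w'}|\le\mathsf d^2(w,w')$ for all $w,w'\in W$.

Interpolation through a smoothed maximum is a standard device; see \cite{Tal02}. Nested versions of the smoothed maximum appear in the theory of spin glasses and, in dual form, in \cite{CL}. Inequality (\ref{sc}) below is self-concordance in the sense of Bach \cite{Bach}. We obtain it by adapting the nesting to the partitions that define $\gamma$.

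\begin{lemma}\label{soft}
For each $\ep>0$ there is a smooth convex function $F$ on $R^W$, with bounded first and second derivatives, such that
\be\label{app}
\max_wz_w\le F(z)\le\max_wz_w+5\gamma^2/\ep,
\ee
and such that, for all $z$ and all small $h$, the derivatives of $F$ in the direction $h$ satisfy
\be\label{sc}
|F'''(z)|\le\ep F''(z).
\ee
\end{lemma}

\Proof Take optimal partitions, which we may assume eventually consist of singletons. Define $F_A$, $A\in\mathcal A_j$, by backward induction on $j$. If $A=\{w\}$, set $F_A(z)=z_w$. Otherwise let $r_A=\operatorname{diam}A$ and set
\[
\beta_A=\frac{\ep\,2^{j/2}}{3\gamma r_A},\qquad F_A=\frac1{\beta_A}\log\sum_{B\in\mathcal A_{j+1},\,B\subseteq A}e^{\beta_AF_B}.
\]
Take $F=F_W$. Note that
\[
0\le F_A-\max_BF_B\le\frac{2^{j+1}\log2}{\beta_A}\le\frac{5\gamma}{\ep}\,2^{j/2}r_A.
\]
Summing along the cells that contain a given point gives (\ref{app}).

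Write $\beta=\beta_A$, $p_B=e^{\beta(F_B-F_A)}$ and $m_B=F_B'-F_A'$. Then $\sum p_B=1$, $F_A'=\sum p_BF_B'$ and $p_B'=\beta p_Bm_B$. Consequently $\sum p_Bm_B=0$ and
\[
F_A''=\sum_Bp_B(F_B''+\beta m_B^2),\qquad F_A'''=\sum_Bp_B(F_B'''+3\beta m_BF_B''+\beta^2m_B^3).
\]
By induction $F_A''\ge0$, and $F'_A$ is a convex combination of $\{h_w,w\in A\}$. Therefore $|m_B|\le r_A^2$ when $h$ is small.

Set $\la_A=0$ for singletons, and $\la_A=\beta_Ar_A^2+\max_B\la_B$ otherwise. The last display shows, by induction, that $|F_A'''|\le3\la_AF_A''$. Since $\beta_Ar_A^2=\ep2^{j/2}r_A/(3\gamma)$, we have $3\la_W\le\ep$.\qed

\begin{theorem}\label{comp}
Let $\nu$ be a finite measure carried by finitely many small vectors. Let $P_s$ be the compensated compound Poisson process with L\'evy measure $\nu$, and let $\Gamma_s$ be a Brownian motion in $R^W$ with covariance $s\int hh^t\,\nu(dh)$. For all $z\in R^W$, $s\ge0$ and $\ep>0$,
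\[
E\max(z+e^{-\ep/2}\Gamma_s)-\frac{5\gamma^2}{\ep}\le E\max(z+P_s)\le E\max(z+e^{\ep/2}\Gamma_s)+\frac{5\gamma^2}{\ep}.
\]
\end{theorem}

\Proof By (\ref{sc}), when $h$ is small, the second derivative of $r\mapsto F(\zeta+rh)$ changes by at most a factor $e^{\ep}$ on $[0,1]$. Hence, with derivatives in the direction $h$,
\[
\tfrac12e^{-\ep}F''(\zeta)\le F(\zeta+h)-F(\zeta)-F'(\zeta)\le\tfrac12e^{\ep}F''(\zeta).
\]
Take $P$ and $\Gamma$ independent and let $\zeta_r=z+P_r+\theta^{1/2}\Gamma_{s-r}$. Then
\[
\frac d{dr}EF(\zeta_r)=E\int\Big(F(\zeta_r+h)-F(\zeta_r)-F'(\zeta_r)-\frac\theta2F''(\zeta_r)\Big)\nu(dh).
\]
This is nonpositive for $\theta=e^\ep$ and nonnegative for $\theta=e^{-\ep}$. Integrate over $[0,s]$ and use (\ref{app}).\qed

\section{Basic estimates for Green kernels}\label{sec-basic}

\subsection{The recurrent chain of a Green matrix}\label{sec-chain}

Let $S$ be finite, and let $H$ be a matrix on $S$ whose inverse $A$ satisfies (\ref{green}). Set
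\be\label{B}
B=A-\frac{(A\one)(A^t\one)^t}{\ip{\one}{A\one}},\qquad q(x,y)=-B(x,y)\ge0\quad(x\neq y),
\ee
and $q(x,x)=0$. Then $B\one=B^t\one=0$, so the chain with jump rates $q$ preserves counting measure. We call it the \emph{chain of $H$}.

Let $w\in R^S$ have sum zero and set $h_w=Hw$. Since $\ip{A^t\one}{h_w}=0$,
\be\label{Bh}
Bh_w(x)=\sum_yq(x,y)(h_w(x)-h_w(y))=w(x).
\ee
Thus $B$ has rank $|S|-1$. The chain has no transient states, so it is irreducible. Define
\be\label{en}
\|w\|^2=\ip{w}{Hw}=\frac12\sum_{x,y}q(x,y)(h_w(y)-h_w(x))^2,\qquad[w]=\max h_w-\min h_w .
\ee
Both $\|\cdot\|$ and $[\,\cdot\,]$ are norms on vectors with sum zero. Let $G$ be a mean zero Gaussian vector with covariance $(H+H^t)/2$, so that $E\ip wG^2=\|w\|^2$. We call $\bfe=\one_x-\one_y$, $x\ne y$, an \emph{increment}, and set $R(x,y)=\|\bfe\|^2$. When $H=u_S$ we have $G=\eta$ and $R=\si^2$ on $S$.

\begin{lemma}\label{int}
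Let $w$ have sum zero.
\begin{itemize}
\item[(i)] If the entries of $w$ are integer multiples of $N>0$, then
\[\max|h_w|\le[w]\le\|w\|^2/N.\]
\item[(ii)] For $x\ne y$ we have $[\one_x-\one_y]=R(x,y)$, and
\[q(x,y)\le 1/R(x,y)\le\sum_zq(x,z).\]
\item[(iii)] If $|S|\le4$, then $w=\sum_ik_i\bfe_i$ for increments $\bfe_i$ with $\sum_i|k_i|\,\|\bfe_i\|\le C\|w\|$. The constant is absolute.
\end{itemize}
\end{lemma}

\Proof (i) Write $h=h_w$. The first inequality holds because $\ip{A^t\one}{h}=0$, and $A^t\one$ is nonnegative and nonzero.

Let $r\in(\min h,\max h)$ be a number that is not a value of $h$, and set $\psi=(h-r)^+$. Then
\[
\psi(x)-\psi(y)\le1_{\{h(x)>r\}}(h(x)-h(y)),
\]
with strict inequality when $h(x)>r>h(y)$. By irreducibility some such pair has $q(x,y)>0$. Therefore
\[
0=\sum_xB\psi(x)<\sum_{x:h(x)>r}w(x).
\]
The last sum is a positive multiple of $N$, so it is at least $N$. Its integral over $r\in(\min h,\max h)$ is $\ip wh=\|w\|^2$.

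(ii) For $\bfe=\one_x-\one_y$ we have $h_\bfe(x)-h_\bfe(y)=R(x,y)$. By (i), $h_\bfe$ has its maximum at $x$ and its minimum at $y$. Now use $\sum_zq(x,z)(h_\bfe(x)-h_\bfe(z))=1$.

(iii) The total rates into and out of each point are equal. Hence $q=\sum_\omega\kappa_\omega1_\omega$, where $\omega$ runs over distinct simple directed cycles and $\kappa_\omega>0$. Choose a vertex $x_\omega$ of each cycle. By (\ref{Bh}),
\[
w=\sum_\omega\sum_{(x,y)\in\omega}\kappa_\omega(h(x)-h(y))(\one_x-\one_{x_\omega}).
\]
By (ii) and the triangle inequality, $\|\one_x-\one_{x_\omega}\|\le3\kappa_\omega^{-1/2}$. By (\ref{en}), $\kappa_\omega^{1/2}|h(x)-h(y)|\le\sqrt2\|w\|$. The number of terms is bounded.\qed

Write $\si(\bfe)=\si(x,y)$. Applying (i) to $u$ and to its transpose gives
\be\label{lip}
|u(x,z)-u(y,z)|\vee|u(z,x)-u(z,y)|\le\si^2(x,y),\qquad|\ip{\bfe}{u\bfe'}|\le\si^2(\bfe)\wedge\si^2(\bfe').
\ee
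Also, $\si$ is a continuous metric. It is therefore uniformly equivalent to $\rho$ on compact sets.

\subsection{Normalizing the kernel at a point}

The next lemma shows why no smoothness need be assumed of $g$ and $f$.

\begin{lemma}\label{renorm}
Let $\De$ be compact. There are constants $C$ and $0<\de_0\le 1$ with the following property. Let $o\in\De$, $\de\le\de_0$ and $U\subseteq\{x\in\De:\si(x,o)\le\de\}$. Set
\[
b(y)=\frac{K(o,o)}{K(o,y)},\qquad\text{and either}\quad a(x)=\frac{K(o,o)}{K(x,o)}\quad\text{or}\quad a(x)\equiv1,
\]
and let $K'(x,y)=a(x)K(x,y)b(y)$. Then $a(o)=b(o)=1$,
\be\label{ab}
|a(x)-a(y)|+|b(x)-b(y)|\le C\si^2(x,y),\qquad x,y\in U,
\ee
and for every $w$ with sum zero that is carried by at most four points of $U$,
\be\label{four}
|\ip w{K'w}-\ip w{uw}|\le C\de^2\ip w{uw}.
\ee
\end{lemma}

\Proof Let $u_*=\min_{x\in\De}u(x,x)>0$, and let $x,y\in\De$ satisfy $\si^2(x,y)\le u_*/2$. By (\ref{lip}), $u\ge u_*/2$ on $\{x,y\}^2$. On the set $\{x,y\}$ we have $g=u\mu$ with $\mu=Ag\ge0$, so $\mu$ has mass at most $2g(x)/u_*$. Using (\ref{lip}) again,
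\[
|g(x)-g(y)|\le2g(x)\si^2(x,y)/u_* .
\]
Thus $g$ is bounded on $\De$ and $|g(x)-g(y)|\le C\si^2(x,y)$. The same holds for $f$. Consequently, for small $\de_0$, we have $1/C\le K\le C$ on $(U\cup\{o\})^2$, and $K$ satisfies the first bound in (\ref{lip}) up to a constant. This gives (\ref{ab}).

For $\bfe=\one_x-\one_y$ write $a\bfe=a(x)\bfe+(a(x)-a(y))\one_y$, and decompose $b\bfe'$ in the same way. Expanding $\ip{a\bfe}{K(b\bfe')}$ gives
\[
\ip\bfe{K'\bfe'}=(1+O(\de^2))\ip\bfe{u\bfe'}+O(\si^2(\bfe)\si^2(\bfe')).
\]
By (\ref{lip}) this is $\ip\bfe{u\bfe'}+O(\de^2\si(\bfe)\si(\bfe'))$. Now (\ref{four}) follows from Lemma \ref{int} (iii), applied to $u$ on the support of $w$.\qed

\subsection{Gauges}

For a set $W$ of finitely supported vectors and a function $h$, let $|h|_W=\sup_{w\in W}|\ip wh|$, with $\sup\emptyset=0$. A \emph{gauge} is a decreasing sequence of countable sets $\FF_n$ of weighted increments $k(\one_x-\one_y)$, with $k>0$ and $x,y$ in a fixed compact set, such that
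\[
\inf_{\FF_n}k\to\ff\qquad\text{and}\qquad\sup_{\FF_n}\rho(x,y)\to0.
\]
To a gauge we associate
\[
\La(h)=\lim_n|h|_{\FF_n},\qquad c=\lim_nE|\eta|_{\FF_n},\qquad v_n=\sup_{k\bfe\in\FF_n}k\si(\bfe).
\]
The left-hand sides of (\ref{Gloc}), (\ref{Xloc}) and (\ref{Xunif}) all have the form $\La(\cdot)$.

We use two standard facts about Gaussian vectors; see \cite[Chapter 3]{LT}. The variance of a maximum is at most the largest of the individual variances. The expected maximum increases when the variances of all the increments increase (the Sudakov--Fernique inequality). In particular, if $n$ standard normal variables have pairwise correlations at most $\ep$, then
\be\label{sud}
\text{their expected maximum is at least }(1-o(1))(2(1-\ep)\log n)^{1/2}.
\ee

\begin{lemma}\label{gauge}
For every gauge, $\La(\eta)=c$ almost surely. If $c<\ff$, then $v_n\to0$. If $c=\ff$, there is a gauge $\tilde\FF_n$, made of multiples of elements of $\FF_1$, such that $0<\tilde c<\ff$, and such that $\tilde\La(h)>0$ implies $\La(h)=\ff$.
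\end{lemma}

\Proof Suppose first that $v_n\to0$. The variance bound gives $\La(\eta)=c$ almost surely. If $c=\ff$, choose $n_j\ge j$ so that $v_{n_j}\le1$ and all weights in $\FF_{n_j}$ exceed $4^j$. By adding one vector at a time, choose a finite set $Q_j\subset\FF_{n_j}$ with $2^j\le E|\eta|_{Q_j}\le2^j+1$. Then $2^{-j}|\eta|_{Q_j}\to1$ almost surely, and $\tilde\FF_n=\bigcup_{j\ge n}2^{-j}Q_j$ has the required properties.

Suppose next that $v_n>\ep>0$ for all $n$. Choose $k_i\bfe_i\in\FF_i$ with $k_i\si(\bfe_i)>\ep$ and $\si(\bfe_{i+1})\le\si(\bfe_i)/2$. By (\ref{lip}), the variables $\ip{\bfe_i}\eta$ have pairwise correlations at most $1/2$. Let
\[
\tilde\FF_n=\{\bfe_i/(\si(\bfe_i)(\log i)^{1/2}):i>n\}.
\]
By (\ref{sud}) and a union bound, $0<\tilde c<\ff$. Clearly $\tilde\La(h)>0$ implies $\La(h)=\ff$. The first case applies to $\tilde\FF_n$, so $\La(\eta)=\ff$ almost surely and $c=\ff$.\qed

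\section{Occupation times and permanental vectors}\label{sec-fin}

We keep the notation of Section \ref{sec-chain} and fix $o\in S$. In this section all constants are absolute, except that those in Lemma \ref{rem} depend on $\al$.

For $N\ge1$, an \emph{$N$--set} is a finite set $W=-W$ that contains $0$ and consists of vectors $k(\one_x-\one_y)$ with $k\in N\mathbb Z$. Put
\[
m=E|G|_W,\qquad v=\max_{w\in W}\|w\|\le Cm .
\]
For the $1$--set $W_o=\{\pm(\one_x-\one_o),x\in S\}$ we write $M$ in place of $m$. Let $\ell_t(x)$ be the time that the chain of $H$ spends at $x$ up to time $t$. The initial distribution is arbitrary.

\begin{lemma}\label{occ}
Let $W$ be an $N$--set, $0\le s<s'$ and $\la>0$. Set
\[
\Theta=\sqrt{s'}\,v+(\sqrt{s'}\,m+m^2)/\sqrt N .
\]
Outside an event of probability at most $C\Theta/\la$,
\be\label{occ1}
\big|\,|\ell_t|_W-m\sqrt{2s}\,\big|\le m\sqrt{2(s'-s)}+\la
\ee
for every $t$ such that $s\le\min\ell_t\le\max\ell_t\le s'$. In addition,
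\be\label{occ2}
P\big(\exists\,t:\ \ell_t(o)\le s'/2,\ \max\ell_t\ge s'\big)\le CM/\sqrt{s'} .
\ee
\end{lemma}

\Proof Take independent Poisson processes $\Pi_{xy}$ with rates $q(x,y)$. Construct the chain $Y$ by running the clocks $\Pi_{xy}$, $y\in S$, only while $Y$ is at $x$, and jumping to $y$ when $\Pi_{xy}$ rings. The number of jumps from $x$ to $y$ up to time $t$ is then $\Pi_{xy}(\ell_t(x))$. Put $\tilde\Pi_{xy}(r)=\Pi_{xy}(r)-q(x,y)r$, and define vectors in $R^W$ by
\[
z^{xy}_w=h_w(y)-h_w(x),\qquad P_r=\sum_{x,y}z^{xy}\,\tilde\Pi_{xy}(r).
\]
By (\ref{Bh}),
\be\label{mart}
\sum_{x,y}z^{xy}_w\,\tilde\Pi_{xy}(\ell_t(x))=\ip w{\ell_t}+h_w(Y_t)-h_w(Y_0).
\ee

By Lemma \ref{int} (i), each $z^{xy}$ is small for the metric $\mathsf d(w,w')=\|w-w'\|/\sqrt N$. By (\ref{MM}), $\gamma\le Cm/\sqrt N$. By (\ref{en}), the Gaussian vector $\Gamma_r$ of Theorem \ref{comp} has the law of $\{\sqrt{2r}\ip wG,w\in W\}$. Apply that theorem with $\ep=N^{-1/2}$, taking $z_0=p\ge0$ and $z_w=0$ for $w\ne0$. With $\xi_r=\max_wP_r(w)=\max_w|P_r(w)|$, we get
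\[
\big|E(\xi_r\vee p)-E(\sqrt{2r}\,|G|_W\vee p)\big|\le C(\sqrt r\,m+m^2)/\sqrt N .
\]
Use this with $p=0$ and with $p=m\sqrt{2r}$. Since $|\xi-p|=2(\xi\vee p)-\xi-p$ and $E|\,|G|_W-m|\le v$, we obtain
\be\label{conc}
E|\xi_r-m\sqrt{2r}|\le C\Theta,\qquad 0\le r\le s'.
\ee

Now consider
\[
J_t=\sum_{x,y}z^{xy}\Big(\tilde\Pi_{xy}\big((\ell_t(x)\vee s)\wedge s'\big)-\tilde\Pi_{xy}(s)\Big).
\]
Each term is the integral of the predictable process $1_{\{s<\ell_t(x)\le s'\}}$ against the compensated number of jumps from $x$ to $y$. Hence $J$ is an $L^2$--bounded martingale. By recurrence, $J_\ff=P_{s'}-P_s$. Doob's inequality and (\ref{conc}) show that, outside an event of probability at most $C\Theta/\la$,
\[
\sup_t\max_w|J_t(w)|\le m\sqrt{2(s'-s)}+\la/3\qquad\text{and}\qquad|\xi_s-m\sqrt{2s}|\le\la/3 .
\]
When all the $\ell_t(x)$ lie in $[s,s']$, the left-hand side of (\ref{mart}) equals $P_s(w)+J_t(w)$. Also $|h_w(Y_t)-h_w(Y_0)|\le v^2/N\le C\Theta$. We may assume that this is at most $\la/3$, since otherwise the probability bound is trivial. This proves (\ref{occ1}).

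On the event in (\ref{occ2}), $|\ell_t|_{W_o}\ge s'/2$ at the first time that $\max\ell_t=s'$. We may assume that $M\sqrt{2s'}<s'/4$. Then (\ref{occ1}) fails for $W=W_o$, $s=0$ and $\la=s'/4$, which gives (\ref{occ2}).\qed

For the rest of this section assume that
\be\label{flat}
H(x,o)=H(o,x)=H(o,o),\qquad x\in S .
\ee
Then $A\one=A^t\one=\one_o/H(o,o)$, so $B=A-\one_o\one_o^t/H(o,o)$. Let $B^0$ be the restriction of $B$ to $S-\{o\}$. By (\ref{Bh}), its inverse is $H^0(x,y)=H(x,y)-H(o,o)$, and $H^0(x,x)=R(x,o)$. Let $X^0$ be an $\al$--permanental vector with kernel $H^0$, and set $X^0(o)=0$.

The next lemma is a form of the Ray--Knight theorem of Eisenbaum and Kaspi \cite[Corollary 3.5]{EK}. We include its short proof.

\begin{lemma}\label{RK}
Start the chain at $o$. Let $\theta$ be a gamma variable with shape $\al$ and scale $H(o,o)$, and let $Z=\ell_{t^*}$, where $t^*$ is the first time that $\ell_t(o)=\theta$. Take the chain, $\theta$ and $X^0$ to be independent. Then $Z+X^0$ is $\al$--permanental with kernel $H$.
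\end{lemma}

\Proof Kill the chain at rate $s_x$ at each $x$, with $\mathbf s\ne0$. Its total time at $o$ is then exponential with mean $(B+\mathbf s)^{-1}(o,o)=1/\Psi$, where $\Psi=\det(B+\mathbf s)/\det(B^0+\mathbf s)$. Therefore
\[
Ee^{-\sum s_xZ(x)}=Ee^{-\theta\Psi}=(1+H(o,o)\Psi)^{-\al}.
\]
On the other hand, $\det(A+\mathbf s)=\det(B+\mathbf s)+\det(B^0+\mathbf s)/H(o,o)$. This gives
\[
\det(I+H\mathbf s)=(1+H(o,o)\Psi)\det(I+H^0\mathbf s),
\]
and the lemma follows from (\ref{LT}).\qed

\begin{lemma}\label{rem}
Let $W$ be an $N$--set, $\kappa>0$ and $y\ge1$. Then
\be\label{rem1}
P\Big(\max X^0\le\kappa,\ \ |X^0|_W>C\sqrt\kappa\,(m+\sqrt y\,v)+C\,\frac{m^2+yv^2}N\Big)\le e^{-y}.
\ee
If $\max_xR(x,o)\le\de^2$ and $\kappa\ge CM^2$, then
\be\label{rem2}
P(\max X^0>\kappa)\le2e^{-\kappa/(C\de^2)}.
\ee
\end{lemma}

\Proof We use an exponential change of the jump rates, of the kind familiar from the theory of Markov loops \cite{LeJan}. Let $w$ have sum zero, let $h=h_w$ and $\la\in R^1$, and set
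\[
V_\la(x)=\sum_{x'}q(x,x')\big(e^{\la(h(x')-h(x))}-1\big).
\]
Regard $V_\la$ as a diagonal matrix on $S-\{o\}$. Conjugating $B^0+V_\la$ by the diagonal matrix $e^{\la h}$ gives the matrix $B^0$ for the rates $q(x,x')e^{\la(h(x')-h(x))}$. Thus $\det(B^0+V_\la+rI)>0$ for $r\ge0$. By the matrix-tree theorem,
\[
\mathcal D(\la):=\det(B^0+V_\la)=\sum_{\mathcal T}\prod_{(x,x')\in\mathcal T}q(x,x')e^{\la(h(x')-h(x))},
\]
where $\mathcal T$ runs over spanning trees directed towards $o$. In particular $\log\mathcal D$ is convex. By (\ref{Bh}), its derivative at $0$ is $-\sum_xw(x)H^0(x,x)=-E\ip w{X^0}/\al$.

For large $r$, (\ref{LT}) gives
\[
Ee^{-\ip{V_\la+r\one}{X^0}}=\big(\mathcal D(0)/\det(B^0+V_\la+rI)\big)^\al.
\]
The right-hand side is analytic in $r$ near $[0,\ff)$. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Widder}. Hence the identity also holds at $r=0$, and by convexity
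\[
Ee^{-\ip{V_\la}{X^0}}=(\mathcal D(0)/\mathcal D(\la))^\al\le e^{\la E\ip w{X^0}} .
\]
Since $e^r-1\le r+r^2$ for $|r|\le1$, it follows from (\ref{Bh}) and (\ref{en}) that
\[
E\Big(e^{\la\ip w{X^0-EX^0}}\,;\ \max X^0\le\kappa\Big)\le e^{2\kappa\la^2\|w\|^2},\qquad|\la|\le1/[w].
\]
Set $\xi_w=1_{\{\max X^0\le\kappa\}}\ip w{X^0-EX^0}$. Apply the last bound to $w-w'$ and use Chebyshev's inequality. For all $y>0$,
\[
P\big(|\xi_w-\xi_{w'}|>\sqrt y\,\mathsf d_2(w,w')+y\,\mathsf d_1(w,w')\big)\le2e^{-y},
\]
where $\mathsf d_2(w,w')=\sqrt{8\kappa}\,\|w-w'\|$ and $\mathsf d_1(w,w')=2[w-w']$.

For a process with such increments and $\xi_0=0$, the generic chaining bound \cite[Theorem 3.5]{Dirksen} states that, for $y\ge1$, with probability at least $1-e^{-y}$,
\[
\max_W|\xi_w|\le C\big(\gamma_2(W,\mathsf d_2)+\gamma_1(W,\mathsf d_1)+\sqrt y\operatorname{diam}_{\mathsf d_2}W+y\operatorname{diam}_{\mathsf d_1}W\big).
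\]
By Lemma \ref{int} (i) and (\ref{MM}),
\[
\gamma_2(W,\mathsf d_2)\le C\sqrt\kappa\,m,\qquad\gamma_1(W,\mathsf d_1)\le\frac2N\gamma_2^2(W,\|\cdot\|)\le\frac{Cm^2}N,
\]
and the two diameters are at most $C\sqrt\kappa\,v$ and $Cv^2/N$. By Lemma \ref{int} (ii), $R$ satisfies the triangle inequality. So for $w=k(\one_x-\one_{x'})\in W$,
\[
|E\ip w{X^0}|=\al|k|\,|R(x,o)-R(x',o)|\le\al|k|R(x,x')\le\al v^2/N.
\]
This proves (\ref{rem1}).

For (\ref{rem2}), take $W=W_o$ and $y=\kappa/(C_1\de^2)$, where $C_1$ is large and $\kappa\ge C_1M^2$. We may assume that $y\ge1$. The threshold in (\ref{rem1}) is then at most $\kappa/2$, so $P(\kappa/2<\max X^0\le\kappa)\le e^{-y}$. Replace $\kappa$ by $2^j\kappa$ and sum over $j\ge1$.\qed

\section{Proof of Theorems \ref{local} and \ref{unif}}\label{sec-pf}

\subsection{The modulus on a small ball}\label{sec-ball}

Let $\De,o,\de,U$ and $K'$ be as in Lemma \ref{renorm}, with $U$ countable and $o\in U$. Consider a gauge whose points lie in $U$, and assume that
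\be\label{hyp}
c<\ff\qquad\text{and}\qquad M_U:=E\sup_{x\in U}|\eta(x)-\eta(o)|<\ff .
\ee
For $h\ge0$ on $U$, let $\osc h=\sup_Uh-\inf_Uh$ and
\[
\mathcal E(h)=(\osc h+\de^2\sup\nolimits_Uh)^{1/2}.
\]
Constants may now depend on $\al,u,g,f$ and $\De$, but not on $o,\de,U$ or the gauge.

\begin{lemma}\label{limit}
Assume that $(K'_S)^{-1}$ satisfies (\ref{green}) for every finite $S$ with $o\in S\subseteq U$. Let $\{Z_t\}$ be a family of random functions on $U$ with $\sup_tZ_t(o)<\ff$. Assume that, for each such $S$, the family can be coupled with the chain of $K'_S$ so that every $Z_t|_S$ is one of the occupation vectors $\ell_{t'}$. Then, almost surely,
\be\label{bdd}
\sup_t\sup_UZ_t<\ff,\qquad\lim_n\sup_t|Z_t|_{\FF_n}<\ff,
\ee
and
\be\label{Zest}
|\La(Z_t)-c\sqrt{2Z_t(o)}|\le Cc\,\mathcal E(Z_t)\qquad\text{for all }t.
\ee
\end{lemma}

\Proof Let $G$ be a Gaussian process on $U$ whose covariance is the symmetric part of $K'$. The difference of two weighted increments is carried by at most four points. So (\ref{four}) and the Sudakov--Fernique inequality show that $c'=\lim_nE|G|_{\FF_n}$ satisfies $|c'-c|\le C\de^2c$. They also show that the quantity $M$ of Section \ref{sec-fin} is at most $CM_U$ for every $S$. The first statement in (\ref{bdd}) follows from (\ref{occ2}) by letting $S\uparrow U$ and then $s'\to\ff$.

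We may assume that no $\FF_n$ is empty. Let $N_n^2$ be the infimum of the weights in $\FF_n$, and round each weight in $\FF_n$ up to a multiple of $N_n$. This multiplies it by a factor between $1$ and $1+1/N_n$. Exhaust the rounded vectors and their negatives by increasing $N_n$--sets $W_{n,j}$. As $j\to\ff$ and then $n\to\ff$,
\be\label{lims}
|h|_{W_{n,j}}\to\La(h)\ \text{ for every }h,\qquad m\to c',\qquad v\to0.
\ee
The last limit uses Lemma \ref{gauge} and (\ref{four}). Hence $\Theta\to0$ in Lemma \ref{occ}.

Fix rational $0\le s<s'$ and $\la>0$. By Fatou's lemma, almost surely there are infinitely many $n$ such that, for infinitely many $j$, (\ref{occ1}) holds on $W_{n,j}$ for all $Z_t$ with values in $[s,s']$. Taking $s=0$ gives the second statement in (\ref{bdd}). In general, letting $\la\to0$, we get
\[
|\La(Z_t)-c'\sqrt{2s}|\le c'\sqrt{2(s'-s)}\qquad\text{whenever }s\le Z_t\le s'\text{ on }U.
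\]
This holds almost surely for all rational $s,s'$ at once. Let $s\uparrow\inf_UZ_t$ and $s'\downarrow\sup_UZ_t$ to obtain (\ref{Zest}).\qed

The factor $ab$ does not affect such estimates. By (\ref{ab}), $ab=1+O(\de^2)$ on $U$, and for $k(\one_x-\one_y)\in\FF_n$,
\[
k|ab(x)-ab(y)|\le Cv_n\si(x,y)\to0.
\]
Therefore, for bounded $h\ge0$,
\be\label{mult}
\La(abh)=(1+O(\de^2))\La(h),\qquad\mathcal E(abh)\le C\mathcal E(h).
\ee
We take $\de_0$ small enough that the terms $O(\de^2)$ are at most $1/2$.

\begin{theorem}\label{ball}
Under (\ref{hyp}), $X_\al$ is almost surely bounded on $U$. For $\kappa\ge CM_U^2$, with probability at least $1-2e^{-\kappa/(C\de^2)}$,
\be\label{Xest}
|\La(X_\al)-c\sqrt{2X_\al(o)}|\le Cc\,(\mathcal E(X_\al)+\sqrt\kappa).
\ee
In particular $\La(X_\al)<\ff$ almost surely.
\end{theorem}

\Proof Take $a(x)=K(o,o)/K(x,o)$. By (\ref{LT}), $X'=abX_\al$ is $\al$--permanental with kernel $K'$. For finite $S\ni o$, the matrix $K'_S$ satisfies (\ref{flat}). Together with (\ref{SM}) this shows that its inverse satisfies (\ref{green}).

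The laws of $Z$ and $X^0$ in Lemma \ref{RK} are consistent as $S$ varies, as their Laplace transforms show. We can therefore take $X'=Z+X^0$ on all of $U$, with $Z(o)=X_\al(o)$. Lemma \ref{limit} applies to the single function $Z$. By (\ref{rem2}) and (\ref{four}),
\[
P(\sup\nolimits_UX^0>\kappa)\le2e^{-\kappa/(C\de^2)}\qquad\text{for }\kappa\ge CM_U^2.
\]
In particular $X'$ is bounded.

Apply (\ref{rem1}) to $W_{n,j}$, use (\ref{lims}) and Fatou's lemma, and then let $y\to\ff$. This shows that $\La(X^0)\le Cc\sqrt\kappa$ almost surely on the event $\{\sup_UX^0\le\kappa\}$. On the same event $\mathcal E(Z)\le\mathcal E(X')+\sqrt\kappa$. Since $|\La(X')-\La(Z)|\le\La(X^0)$, (\ref{Zest}) gives (\ref{Xest}) for $X'$. By (\ref{mult}) it holds for $X_\al$.\qed

\subsection{Proof of Theorem \ref{local}}

Statement (\ref{Gloc}) is contained in Lemma \ref{gauge}. We prove that $\La(X_\al)=c\sqrt{2X_\al(d)}$ almost surely for every gauge whose elements have the form $k(\one_x-\one_d)$.

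Suppose that $c<\ff$. Let $U_n$ consist of $o=d$ and the points that occur in $\FF_n$. The $\si$--radius of $U_n$ tends to $0$, and
\[
M_{U_n}\le E|\eta|_{\FF_n}\big/\inf_{\FF_n}k\to0.
\]
So Theorem \ref{ball} applies to $U_n$ for all large $n$. It shows that $\La(X_\al)<\ff$. Since the weights tend to infinity, the oscillation of $X_\al$ on $U_n$ tends to $0$ almost surely. In (\ref{Xest}) let $n\to\ff$ and then $\kappa\to0$.

Suppose that $c=\ff$. Apply what we have just proved to the gauge $\tilde\FF_n$ of Lemma \ref{gauge}. Since $X_\al(d)$ has a gamma distribution, $\tilde\La(X_\al)>0$ almost surely. Hence $\La(X_\al)=\ff$.\qed

\subsection{Proof of Theorem \ref{unif}}\label{sec-unif}

\noindent{\bf Part I.} Suppose that $\eta$ is continuous, and let $\De$ be compact. Choose $r_j\downarrow0$ so that
\[
E\sup\{|\eta(x)-\eta(y)|:x,y\in\De,\ \rho(x,y)\le r_j\}\le4^{-j}.
\]
On a countable dense subset of $\De$, give the weight $2^j$ to the increments with $r_{j+1}<\rho(x,y)\le r_j$. This defines a gauge with $c=0$. Cover $\De$ by finitely many open $\si$--balls of radius $\de_0$. For large $n$, each pair in $\FF_n$ lies in one of them. By Theorem \ref{ball}, $\La(X_\al)<\ff$, so $X_\al$ is uniformly continuous on the dense set. The same argument applies with any one point added to that set. Hence the continuous extension is a version of $X_\al$ on $\De$. Finally, $T$ is a countable union of open sets with compact closure.

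Suppose that $\eta$ has no continuous version, and take $D$ dense. By the It\^o--Nisio theorem on the oscillation of Gaussian processes \cite{IN}, there is a point $d$ at which $\limsup_{x\to d}|\eta(x)-\eta(d)|>0$ almost surely. Then $c=\ff$ in (\ref{Gloc}) for every $\phi$. If $X_\al$ were continuous at $d$ with positive probability, Egorov's theorem would give a nonrandom $\phi$, tending to $0$ at $d$, for which the left-hand side of (\ref{Xloc}) is finite with positive probability. This contradicts Theorem \ref{local}. Thus $X_\al$ is almost surely discontinuous at $d$.

\medskip\noindent{\bf Part II.} Consider any gauge on $\De$. For $U$ open in $\De$, let $\La_U$ and $c(U)$ refer to the increments with both points in $U$. Set $c(z)=\inf_{U\ni z}c(U)$. By Lemma \ref{gauge}, for the gauge defined by $\varphi$ this is the constant in the theorem. If finitely many open sets $U_i$ cover $\De$, then $\La=\max_i\La_{U_i}$. Similarly, by compactness,
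\be\label{usc}
\sup_{z\in U}c(z)\le c(U)\le\max_{z\in\overline U}c(z).
\ee
In particular $c=\max_zc(z)$.

Suppose that $c<\ff$. Cover $\De$ by the smallest possible number $n(\de)$ of open $\si$--balls $U_i$ of radius $\de$, with centers $o_i\in\De$. Since $\eta$ is uniformly continuous on $\De$, we have $\max_iM_{U_i}\to0$ as $\de\to0$. By Sudakov's theorem \cite[Corollary 3.19]{LT}, we also have $\de^2\log n(\de)\to0$.

Fix $\kappa>0$ and apply Theorem \ref{ball} in each ball, on the countable set formed by $o_i$ and the points of the gauge. For small $\de$, outside an event of probability at most $2n(\de)e^{-\kappa/(C\de^2)}$,
\[
\Big|\La(X_\al)-\max_ic(U_i)\sqrt{2X_\al(o_i)}\Big|\le Cc\,\big(\max_i\mathcal E_{U_i}(X_\al)+\sqrt\kappa\big).
\]
The exceptional probability tends to $0$ with $\de$. Since $X_\al$ is uniformly continuous on $\De$, $\max_i\mathcal E_{U_i}(X_\al)\to0$. By (\ref{usc}), the maximum on the left tends to $\sup_zc(z)\sqrt{2X_\al(z)}$. Letting $\kappa\to0$ gives (\ref{Xunif}).

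Suppose that $c=\ff$. Then $c(z)=\ff$ at some nonrandom point, so the right-hand side of (\ref{Xunif}) is almost surely infinite. The finite case, applied to $\tilde\FF_n$, gives $\tilde\La(X_\al)>0$ almost surely. So the left-hand side is infinite too.\qed

\section{Local times of non-symmetric Markov processes}\label{sec-LT}

\noindent{\bf Proof of Theorem \ref{LTthm}\ \ } If $\beta>0$, kill $Y$ at an independent exponential time with mean $1/\beta$. By Fubini's theorem, statements that hold almost surely up to this time hold almost surely on all bounded time intervals. We may therefore assume that $\beta=0$.

In the setting of Section \ref{sec-ball}, take $a\equiv1$ and $Z_t(y)=b(y)L^y_t$. For finite $S\ni o$, time change $Y$ by the inverse of $\sum_{y\in S}Z_t(y)$; see \cite[Section 65]{Sharpe}. The result is a transient Markov chain on $S$ whose occupation vectors are the $Z_t|_S$. By (\ref{norm}) its Green matrix is $K'_S$, so its generator is $-A$, where $A=(K'_S)^{-1}$. In particular $A\one\ge0$.

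The row $K'(o,\cdot)$ is constant, so $A^t\one=\one_o/K(o,o)$. Thus (\ref{green}) holds, and (\ref{B}) becomes $B=A-(A\one)\one_o^t$. In other words, the chain of $K'_S$ is obtained by restarting the transient chain at $o$ each time it dies. Therefore Lemma \ref{limit} applies. Using (\ref{mult}), we see that almost surely $L_t$ is bounded on $U$ and
\be\label{Lest}
|\La(L_t)-c\sqrt{2L^o_t}|\le Cc\,\mathcal E(L_t)\qquad\text{for all }t\ge0.
\ee
Moreover, by (\ref{bdd}) and (\ref{ab}), $\lim_n\sup_t|L_t|_{\FF_n}<\ff$.

Part I follows as in the proof of Theorem \ref{local}, with (\ref{Lest}) in place of (\ref{Xest}). Only countably many sets $U_n$ are used, so a single null set serves for all $t$.

For Part II, suppose that $\eta$ is continuous, and use the gauge constructed in Section \ref{sec-unif}. The functions $x\mapsto L^x_t$ are then uniformly continuous on a countable dense subset of $\De$, uniformly in $t$. Each $L^x_t$ is continuous in $t$. So they extend to a jointly continuous version, as in Section \ref{sec-unif}. If $\eta$ has no continuous version, start $Y$ at the point $d$ found there. Then $L^d_t>0$ for all $t>0$. By (\ref{Lloc}) and Egorov's theorem, for each $t>0$ the function $x\mapsto L^x_t$ is almost surely discontinuous at $d$.

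For Part III, apply (\ref{Lest}) in all the balls of a sequence of covers with $\de\to0$. Then use (\ref{usc}) and the continuity of $x\mapsto L^x_t$, as in the proof of (\ref{Xunif}).\qed

\section{Proof of Theorem \ref{LIL} and examples}\label{sec-ex}

\noindent{\bf Proof of Theorem \ref{LIL}\ \ } We may replace $s$ by an asymptotically equivalent function that is continuous and increasing. By Theorems \ref{local} and \ref{unif}, it suffices to show that $\eta$ is continuous and to find its constants. We must show that $c=1$ for the normalizer in (\ref{lil}), and that $c(z)=\tau^{1/2}(z)$ for the normalizer in (\ref{levy}).

Fix a point $z$, with $z=d$ for (\ref{lil}), and absorb $\tau(z)$ into $s$. Let $I$ be a small interval around $z$ on which $\si^2(x,y)/s(|x-y|)$ lies in $[1-\ep,1+\ep]$. For (\ref{levy}) we intersect $I$ with $\De$.

Dudley's entropy bound and regular variation show that $\eta$ is continuous on $I$. Together with Gaussian concentration they give, for each interval $J\subseteq I$ of length $h$,
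\[
P\Big(\sup_{x,y\in J}|\eta(x)-\eta(y)|>s^{1/2}(h)(C+r)\Big)\le e^{-r^2/(2+2\ep)}.
\]
Let $\theta<1$. For the local modulus, apply this to the two intervals of length $\theta^j$ with endpoint $d$, with $r^2=(2+4\ep)\log j$. For the uniform modulus, apply it with $r^2=(2+4\ep)\log\theta^{-j}$ to $O(\theta^{-j})$ intervals of length $\theta^{j-1}$, chosen so that each pair at distance at most $\theta^j$ lies in one of them. The Borel--Cantelli lemma gives both upper bounds when we let $\theta\uparrow1$ and $\ep\downarrow0$.

By Lemma \ref{gauge}, for the lower bounds we need only estimate expected maxima. In the local case consider $\eta(d+\theta^j)-\eta(d)$ for $n<j\le2n$. By (\ref{lip}) and regular variation, their correlations are at most $\ep$ when $\theta$ is small and $n$ is large. Since $\log\log\theta^{-j}\sim\log n$, (\ref{sud}) gives $c\ge1$.

In the uniform case, let $\bfe=\one_x-\one_y$ and $\bfe'=\one_{x'}-\one_{y'}$. Suppose that $\si^2\ge p>0$ between each of $x,y$ and each of $x',y'$. Consider the chain of $u$ on these four points, and let $h=h_{\bfe'}$. Since $Bh(x)=0$,
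\[
(h(x)-h(y))\sum_{\zeta}q(x,\zeta)=\sum_{\zeta\in\{x',y'\}}q(x,\zeta)(h(\zeta)-h(y)).
\]
By Lemma \ref{int} (ii), this implies
\[
|\ip\bfe{u\bfe'}|\le2\si^2(\bfe)\si^2(\bfe')/p .
\]
The same bound holds with $\bfe$ and $\bfe'$ interchanged. Now take increments of length $r$ in $I$ whose left endpoints are $kr$ apart. Their correlations are at most $Cs(r)/s((k-1)r)$, which is less than $\ep$ when $k$ is large and $r$ is small. There are of order $1/r$ such increments, so (\ref{sud}) gives $c(z)\ge1$.\qed

It remains to check (\ref{RV}) for the kernels of \cite{MRLIL}.

\medskip\noindent{\bf L\'evy processes killed at an exponential time.} Suppose that a L\'evy process with exponent $\psi$ has a continuous $\beta$--potential density $u^\beta(y-x)$, $\beta>0$. Then $\si^2(x,y)=s(|x-y|)$, where
\[
s(x)=\frac2\pi\int_0^\ff(1-\cos\la x)\operatorname{Re}\frac1{\beta+\psi(\la)}\,d\la .
\]
So (\ref{RV}) holds with $\tau=1$ whenever $s$ is regularly varying at $0$ with positive index. For real $\psi$ this is hypothesis $(i)$ of \cite[Theorem 1.2]{MRLIL}. It also holds for asymmetric stable processes of index greater than $1$.

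\medskip\noindent{\bf L\'evy processes killed at $0$.} For symmetric $u$, replacing $u(x,y)$ by $u(x,y)-u(x,0)u(0,y)/u(0,0)$ decreases $\si^2(x,y)$ by
\[
(u(x,0)-u(y,0))^2/u(0,0).
\]
By (\ref{lip}) this is $O(\si^4(x,y))$. Hence (\ref{RV}) is preserved on $R^1-\{0\}$, which covers \cite[Theorem 1.3]{MRLIL}. For the kernel of \cite[Theorem 1.4]{MRLIL}, $\si^2(x,y)$ is exactly $s(|x-y|)$ with $\beta=0$.

\medskip\noindent{\bf Diffusions.} If $u(x,y)=p(x\wedge y)q(x\vee y)$ with $p,q\in C^1$, then (\ref{RV}) holds with $s(x)=x$ and $\tau=p'q-pq'$, on the open set where $\tau>0$. All three kernels in \cite[Theorem 1.5]{MRLIL} have this form.

\end{document}
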